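\documentclass[fleqn,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem*{conj}{\bf Conjecture}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{coro}{\bf Corollary}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Hy}{{\mathcal H}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Nc}{N_{\rm tor}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Counting the solutions of algebraic equations\\ in roots of unity}
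\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the number of maximal torsion cosets on a
subvariety of the complex torus $\Gm^n$ defined by polynomials of
degree at most $d$. We prove that it is at most
$(320\,nd\log(60nd))^n$. Since it can be as large as $n!\,d^n$, its
maximum is $(nd)^{n(1+o(1))}$ as $nd\to\infty$, whatever the relative
sizes of $n$ and $d$. We also bound the degrees of the cosets of every
dimension in terms of the Newton polytope. The proof combines an
interpolation estimate on $\Gm^n\times\C^n$ with a $p$-adic study of an
interpolation determinant.

\bigskip
\noindent {\bf 2020 MS Classification:} Primary 11G35; Secondary
11R18, 11J81, 14C20.
\end{abstract}

\section{Introduction}

Consider a system of polynomial equations
\begin{equation}\label{system}
f_1(X_1,\ldots,X_n)=\cdots=f_r(X_1,\ldots,X_n)=0
\end{equation}
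with complex coefficients, and let $\V$ be the Zariski closed subset of
the torus $\Gm^n=(\C^*)^n$ that it defines. The solutions of
(\ref{system}) in roots of unity are the {\em torsion points} of $\V$.
They come in families. A {\em torsion coset} is the translate
$\omega H$ of a subtorus $H$ by a torsion point $\omega$. It is {\em
maximal} on $\V$ if it is maximal under inclusion among the torsion
cosets lying on $\V$. Maximal cosets of dimension zero are called {\em
isolated} torsion points.

Laurent \cite{Laurent}, confirming a conjecture of Lang, proved that
the number $\Nc(\V)$ of maximal torsion cosets on $\V$ is finite. Write
$\Nc(n,d)$ for the largest value of $\Nc(\V)$ when the polynomials
$f_i$ have total degree at most $d$. The work of Schmidt \cite{Schmidt}
and Evertse \cite{Evertse} gives
\[
\Nc(n,d)\le (11d)^{n^2}\binom{n+d}{d}^{3\binom{n+d}{d}^2}.
\]
Bounds that are polynomial in $d$ follow from the results of David and
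Philippon \cite{DP} and R\'emond \cite{Remond} on points of small
height. Aliev and Smyth \cite{AS} extended the elementary method of
Beukers and Smyth \cite{BS} to all dimensions. For a hypersurface $\Hy$
of degree $d$ they obtained
\begin{equation}\label{ASbound}
\Nc(\Hy)\le n^{\frac32(2+n)5^n}\,d^{\,(49\cdot5^{n-2}-4n-9)/16}.
\end{equation}

Amoroso and Viada \cite{AV} reduced the exponent of $d$ to $n$, at the
cost of a logarithmic factor. For the isolated torsion points of $\Hy$
their bound is $(200n^5\log(n^2d))^{n^2(n-1)^2}d^n$. Mart\'inez
\cite{Martinez} removed the logarithm. He showed that the degrees of
the maximal torsion cosets of dimension $k$ on $\V$ add up to at most
\begin{equation}\label{Mbound}
\bigl((2n-1)(n-1)(2^{2n}+2^{n+1}-2)\bigr)^{n\dim\V}\,d^{\,n-k},
\end{equation}
and deduced the conjectures of Ruppert \cite{Ruppert} and of Aliev and
Smyth on isolated torsion points. Thus the order of growth of
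$\Nc(n,d)$ for fixed $n$ is known. The factor in front of $d^{n-k}$ in
(\ref{Mbound}), however, is roughly $4^{n^3}$ for hypersurfaces, while
the natural examples have only $n!\,d^n$ torsion points.

In this paper we show that these examples are close to extremal. The
arguments of \cite{AS,AV,Martinez} cut $\V$ repeatedly by
hypersurfaces, and the degree grows at every step. We avoid this
descent. We prove directly that a polynomial vanishing on a large set
of torsion points must vanish on the torsion coset where that set is
densest.

\subsection{The main results}

We first state the result for hypersurfaces. Throughout, $n$ and $d$
are positive integers and $\log$ is the natural logarithm.

\begin{theorem}\label{hyp}
If $f\in\C[X_1,\ldots,X_n]$ has total degree $d$, then the hypersurface
$\Hy(f)\subset\Gm^n$ defined by $f$ satisfies
\begin{equation}\label{hypbound}
\Nc(\Hy(f))\le\bigl(320\,nd\,\log(60nd)\bigr)^n .
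\end{equation}
For all $n$ and $d$ there is such an $f$ with $\Nc(\Hy(f))=n!\,d^n$.
\end{theorem}

For general subvarieties we use Newton polytopes. Let $P\subset\R^n$ be
a convex polytope of dimension $n$ with vertices in $\Z^n$, and put
$\Vol(P)=n!\vol_n(P)$. If $H\cong\Gm^k$ is a subtorus, restriction of
characters gives a surjection $\Z^n\to\Z^k$. Let $P_H\subset\R^k$ be
the image of $P$ under the corresponding linear map. The {\em
$P$-degree} of a coset $C=\omega H$ is the positive integer
\[
\deg_P(C)=k!\vol_k(P_H),
\]
which is $1$ if $C$ is a point. For the standard simplex
$\Sigma_n$, with vertices $0,e_1,\ldots,e_n$, it is the usual degree
$\deg(C)$.

\begin{theorem}\label{general}
Let $\V\subset\Gm^n$ be defined by Laurent polynomials over $\C$ whose
exponents lie in $P$, and put
$L=320\,n\log\bigl(60n\Vol(P)^{1/n}\bigr)$. Then
\begin{equation}\label{kraft}
\sum_{C}\frac{\deg_P(C)}{L^{\codim C}}\le\Vol(P),
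\end{equation}
where $C$ runs over all maximal torsion cosets on $\V$.
\end{theorem}

In particular, $\V$ has at most $L^n\Vol(P)$ isolated torsion points.
For $P=d\Sigma_n$ the theorem replaces (\ref{Mbound}) by
$(320\,nd\log(60nd))^{n-k}$. It also has the following consequence.

\begin{coro}\label{asymp}
For all $n$ and $d$,
\[
(nd/e)^n\le \Nc(n,d)\le\bigl(320\,nd\,\log(60nd)\bigr)^n .
\]
Hence $\log\Nc(n,d)\sim n\log(nd)$ as $nd\to\infty$.
\end{coro}

We expect that the logarithm in (\ref{hypbound}) is not needed.

\begin{conj}
There is an absolute constant $c$ with $\Nc(n,d)\le(c\,nd)^n$.
\end{conj}

We do not prove this, and for fixed $n$ and $d\to\infty$ the bound
(\ref{Mbound}) remains the better one. For hypersurfaces, though, it
can be better than (\ref{hypbound}) only if
$320\,n\log(60nd)>4^{n(n-1)}$. For large $n$ this requires $d$ to be
doubly exponential in $n^2$. No attempt has been made to optimize the
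numbers $320$ and $60$.

\subsection{A concentration argument}

Let $T\subset\Gm^n$ be a finite nonempty set of torsion points. We
define the {\em density} of $T$ on a torsion coset $C$ of dimension
$k\ge1$ by
\[
\theta_T(C)=\left(\frac{|T\cap C|}{\binom{2k}{k}\deg_P(C)}\right)^{1/k}.
\]
The density takes only finitely many values above any given positive
number. So it has a maximum over all torsion cosets of positive
dimension, which we denote by $\theta(T)$. The upper bounds above are
deduced from the next result.

\begin{theorem}\label{conc}
Suppose that
\begin{equation}\label{dense}
\theta(T)>40\,n\log(75n)+20\log|T|,
\end{equation}
and let $C$ be a torsion coset with $\theta_T(C)=\theta(T)$. Then every
Laurent polynomial with exponents in $P$ that vanishes on $T\cap C$
vanishes identically on $C$.
\end{theorem}

The proof has a geometric part and an arithmetic part. The geometric
part is an interpolation estimate on $\Gm^n\times\C^n$, with high
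multiplicity along the graph of the exponential map. It uses the
differentiation argument of Philippon's zero estimates \cite{Philippon}
and Faltings' product theorem \cite{Faltings}. The passage from curves
to interpolation through a vanishing theorem is the method of Seshadri
constants, which Fischler and Nakamaye \cite{FN} applied to commutative
algebraic groups.

The arithmetic part estimates an interpolation determinant, in the
sense of Laurent \cite{Laurent2}. We add up its valuations at many
primes, as in Gallagher's larger sieve \cite{Gallagher} and Salberger's
global determinant method \cite{Salberger}. The source of the extra
divisibility is that a root of unity is conjugate to its $p$th power
for all large primes $p$. The use of $p$th powers in such problems goes
back to Dobrowolski \cite{Dobrowolski} and Bombieri and Zannier
\cite{BZ}.

\section{Lemmas needed for the proofs}

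We write $X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$. For a vector
$\gamma$ of nonnegative integers we put $|\gamma|=\sum\gamma_i$ and
$\gamma!=\prod\gamma_i!$. The polytope $P$ and the set $T$ are fixed
throughout this section.

\subsection{Subtori of bounded degree}

\begin{lemma}\label{finite}
Only finitely many subtori of $\Gm^n$ have $P$-degree below a given
bound.
\end{lemma}

\begin{proof}
The polytope $P$ contains a translate of $\varepsilon\Sigma_n$ for some
$\varepsilon>0$. So if $H$ has dimension $k$, every $k\times k$ minor
of the matrix of the map $\Z^n\to\Z^k$ has absolute value at most
$\varepsilon^{-k}\deg_P(H)$. These minors are integers, and they
determine $H$.
\end{proof}

\subsection{Weighted multiplicities}

Let $G=\Gm^n\times\C^n$, with coordinates $(X,Z)$. For a positive
integer $A$, let $E(A)$ be the complex vector space spanned by the
monomials
\[
X^\alpha Z^\gamma,\qquad \alpha\in AP\cap\Z^n,\quad|\gamma|\le A .
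\]
As $A\to\infty$,
\begin{equation}\label{dimE}
\dim E(A)\sim\Vol(P)\,A^{2n}/(n!)^2 .
\end{equation}
Near a point $g=(x,z)$ of $G$ we use local coordinates $(y,t)$ given by
\[
X_i=x_ie^{y_i+t_i},\qquad Z_i=z_i+t_i\qquad(1\le i\le n).
\]
The partial derivatives with respect to $y_i$ and $t_i$ are the
invariant vector fields
\[
\partial_i=X_i\frac{\partial}{\partial X_i},\qquad
D_i=X_i\frac{\partial}{\partial X_i}+\frac{\partial}{\partial Z_i}.
\]
They commute, and they map $E(A)$ into itself.

Let $s$ be a positive integer, which will be taken large. We give the
monomial $y^\nu t^\beta$ and the operator $\partial^\nu D^\beta$ the
{\em weight} $|\nu|+|\beta|/s$. The {\em index} of a function at $g$ is
the least weight of a monomial in its Taylor series at $g$. For real
$u$ put
\[
Q(u)=\bigoplus_{\omega\in T}\C[[y,t]]\big/
(\mbox{series of index}\ge u),\qquad q(u)=\dim Q(u).
\]
Taylor expansion at the points $(\omega,0)$, $\omega\in T$, gives a
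linear map $E(A)\to Q(u)$.

We have $q(u)=0$ for $u\le0$. For $u>0$, consider the unit cubes
$(\nu,\beta)+[0,1)^{2n}$ attached to the monomials of weight less than
$u$. Their union contains the simplex of nonnegative real vectors of
weight less than $u$, and is contained in the corresponding simplex for
$u+2n$. Therefore
\begin{equation}\label{dimQ}
|T|\,\frac{s^nu^{2n}}{(2n)!}\le q(u)\le
|T|\,\frac{s^n(u+2n)^{2n}}{(2n)!}.
\end{equation}

Let $W\subset G$ be an irreducible subvariety. We write $\deg W$ for
its degree in $\C^{2n}$. We write $\ell(W)$ for the dimension, at a
general point of $W$, of the intersection of the tangent space of $W$
with the span of $D_1,\ldots,D_n$.

\begin{lemma}\label{bezout}
Let $W$ be an irreducible component, of codimension $c\ge1$, of the
common zero set in $G$ of a family of polynomials of degree at most
$b$. Suppose that each of these polynomials has index greater than
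$\tau>0$ at every point of $W$. Then
\[
\tau^c\,s^{\,n-\ell(W)}\deg W\le c!\,b^c .
\]
\end{lemma}

\begin{proof}
Let $F_1,\ldots,F_c$ be general linear combinations of the polynomials.
Then $W$ is a component of their common zero set. If $\mu$ is their
intersection multiplicity along $W$, B\'ezout's theorem
(\cite{Fulton}, Theorem 12.3) gives $\mu\deg W\le b^c$.

Take a general point $g\in W$. The tangent space of $W$ at $g$ has a
complement spanned by $n-\ell(W)$ of the $D_i$ and $c-n+\ell(W)$ of the
$\partial_i$. Let $\Pi$ be the corresponding coordinate subspace in the
local coordinates $(y,t)$. It meets $W$ transversally, and a complete
intersection is Cohen--Macaulay, so
$\mu=\dim\Oo_{\Pi,g}/(F_1,\ldots,F_c)$. All elements of the ideal
$(F_1,\ldots,F_c)$ have index greater than $\tau$. Hence $\mu$ is at
least the number of monomials of weight at most $\tau$ in the
coordinates of $\Pi$. This number is at least the volume
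$\tau^cs^{n-\ell(W)}/c!$ of the corresponding simplex.
\end{proof}

\subsection{Subvarieties tangent to the graph of the exponential}

We use Ax's theorem in its geometric form.

\begin{lemma}[Ax \cite{Ax}, Theorem 3]\label{ax}
Let $U\subset G$ be a germ of a complex submanifold on which the
functions $X_ie^{-Z_i}$, $1\le i\le n$, are constant. Let $H$ be the
smallest subtorus such that the projection of $U$ to $\Gm^n$ lies in a
translate of $H$. Then the Zariski closure of $U$ has dimension at
least $\dim U+\dim H$.
\end{lemma}

\begin{coro}\label{axcor}
If $W\subset G$ is irreducible and $\dim W\le2\ell(W)$, then $W$ is a
translate of $H\times\Lie H$ for a subtorus $H$ of dimension $\ell(W)$.
\end{coro}

\begin{proof}
Put $\ell=\ell(W)$. The differential of the map
$(X_ie^{-Z_i})_i:G\to\Gm^n$ has kernel spanned by $D_1,\ldots,D_n$. So
near a general point of $W$ the restriction of this map to $W$ has
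constant rank, and its fibre $U$ through that point is a manifold of
dimension $\ell$. Let $H$ be as in Lemma \ref{ax}. The projection
$U\to\Gm^n$ is an immersion, so $\dim H\ge\ell$. Then
\[
2\ell\le\ell+\dim H\le\dim W\le2\ell .
\]
Hence $\dim H=\ell$ and $U$ is Zariski dense in $W$. Finally, $U$ lies
in a translate of $H\times\Lie H$, which is irreducible of dimension
$2\ell$.
\end{proof}

\subsection{Multiplicities of curves}

Let $\Gamma\subset G$ be an irreducible algebraic curve, and let $\xi$
run over the points of its smooth projective model. Put
\begin{align*}
d(\Gamma)&=\sum_\xi\Bigl(\max_{\alpha\in P\cap\Z^n}(-\ord_\xi X^\alpha)
+\max(0,-\ord_\xi Z_1,\ldots,-\ord_\xi Z_n)\Bigr),\\
e(\Gamma)&=\sum_{\omega\in T}\ \sum_{\xi\ {\rm above}\ (\omega,0)}\
\min_{1\le i\le n}\min(\ord_\xi y_i,\ s\ord_\xi t_i),
\end{align*}
where $(y,t)$ are the local coordinates at $(\omega,0)$.

Let $F\in E(A)$ be nonzero on $\Gamma$. For every $\xi$, the number
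$-\ord_\xi F$ is at most $A$ times the term of $d(\Gamma)$ indexed by
$\xi$, and that term is zero if $\xi$ lies above a point of $G$. So $F$
has at most $A\,d(\Gamma)$ zeros above points of $G$, counted with
multiplicity. In particular $d(\Gamma)\ge0$. If $F$ has index at least
$u$ at every point of $T\times\{0\}$, we obtain
\begin{equation}\label{zeros}
u\,e(\Gamma)\le A\,d(\Gamma).
\end{equation}

\begin{lemma}\label{curves}
Let $\theta'>\theta(T)$. If $s$ is sufficiently large, then every
irreducible curve $\Gamma\subset G$ satisfies
$e(\Gamma)\le\sqrt{\theta's}\;d(\Gamma)$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. Translating $P$ by an integer vector
changes neither $\theta(T)$ nor $d(\Gamma)$, so we may assume that
$P\subset\rho\Sigma_n$ for some integer $\rho$. Choose $\theta_1$ with
$\theta(T)<\theta_1<\theta'$ and put
\[
\varepsilon=\frac1{2n}\left(\frac1{\sqrt{\theta_1}}
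-\frac1{\sqrt{\theta'}}\right).
\]
Suppose that $e(\Gamma)>\sqrt{\theta's}\,d(\Gamma)$. Then
$e(\Gamma)>0$, so $\Gamma$ contains a point $(\omega,0)$ with
$\omega\in T$.

Since $\theta_T(\Gm^n)<\theta_1$, we have
$|T|<\binom{2n}{n}\theta_1^n\Vol(P)$. By (\ref{dimE}) and
(\ref{dimQ}), it follows that $\dim E(B)>q(B/\sqrt{\theta_1s})$ for $B$
large in terms of $s$. Take a nonzero $F\in E(B)$ with index at least
$B/\sqrt{\theta_1s}$ at every point of $T\times\{0\}$, and put
$\tau=\varepsilon B/\sqrt s$. The derivatives of $F$ of weight at most
$2n\tau$ lie in $E(B)$ and have index at least $B/\sqrt{\theta's}$ at
these points. By (\ref{zeros}) they vanish on $\Gamma$.

For $0\le j\le2n$, let $Y_j\subset G$ be the common zero set of the
derivatives of $F$ of weight at most $j\tau$. Choose irreducible
components $W_j$ of $Y_j$ with
\[
\Gamma\subset W_{2n}\subset\cdots\subset W_0\ne G .
\]
By dimension, $W_j=W_{j+1}$ for some $j$. Call this variety $W$, and
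let $c$ be its codimension. The polynomials defining $Y_j$ have degree
at most $(\rho+1)B$. They have index greater than $\tau$ at every point
of $W$, because $W\subset Y_{j+1}$. Lemma \ref{bezout} gives
\begin{equation}\label{degW}
1\le\deg W\le c!\left(\frac{\rho+1}{\varepsilon}\right)^{c}
s^{\,c/2-n+\ell(W)}\le\kappa\,s^{\,\ell(W)-\frac12\dim W},
\end{equation}
where $\kappa$ depends only on $n$, $\rho$ and $\varepsilon$.

For $s>\kappa^2$ this forces $\dim W\le2\ell(W)$. Since $W$ contains
$(\omega,0)$, Corollary \ref{axcor} shows that
\[
W=\omega H\times\Lie H,\qquad 1\le k=\dim H=\ell(W)\le n-1 .
\]
If $n=1$ this is already a contradiction. In general, (\ref{degW})
gives $\deg H=\deg W\le\kappa$. By Lemma \ref{finite}, applied to
$\Sigma_n$, the coset $\omega H$ belongs to a finite collection that
does not depend on $s$ or $\Gamma$.

For each coset in this collection fix an isomorphism
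$\phi:\Gm^k\to H$, with differential $\phi_*:\C^k\to\Lie H$. Identify
$\Gm^k\times\C^k$ with $W$ by $(x,z)\mapsto(\omega\phi(x),\phi_*z)$.
On $\Gm^k$ use the polytope $P_H$ and the set
$T'=\phi^{-1}(\omega^{-1}T)$. Degrees of cosets are preserved, so
$\theta(T')\le\theta(T)$. Each of the coordinate vectors $Z$, $y$, $t$
on $W$ is obtained from the corresponding vector on $\Gm^k\times\C^k$
by the injective linear map $\phi_*$. Hence $d(\Gamma)$ and $e(\Gamma)$
are unchanged when computed in $\Gm^k\times\C^k$. The induction
hypothesis, applied to the finitely many pairs $(P_H,T')$, now gives a
contradiction for all large $s$.
\end{proof}

\subsection{An interpolation estimate}

We need two results from algebraic geometry. Let $Y$ be a smooth
complex projective variety. The Kawamata--Viehweg theorem
(\cite{Laz}, Theorem 4.3.1) states that $H^1(Y,\Oo(K_Y+N))=0$ for every
nef and big divisor $N$. Next, let $\mathfrak a\subset\Oo_Y$ be a
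nonzero ideal sheaf, and let $\pi:Y'\to Y$ be a log resolution with
$\mathfrak a\Oo_{Y'}=\Oo(-\Ee)$. Skoda's theorem (\cite{Laz}, Theorem
9.6.21) implies that the multiplier ideal
${\mathcal J}(\mathfrak a^r)=\pi_*\Oo(K_{Y'/Y}-r\Ee)$ is contained in
$\mathfrak a^{\,r-\dim Y+1}$ for every integer $r\ge\dim Y$.

\begin{lemma}\label{interp}
Let $M>2n$ be an integer. For all sufficiently large $s$, the map
\[
E(A)\longrightarrow Q(M-2n),\qquad
A=\bigl\lceil M\sqrt{\theta(T)s}\,\bigr\rceil,
\]
is surjective.
\end{lemma}

\begin{proof}
Let $Y$ be the product of a smooth projective toric variety, whose fan
refines the normal fan of $P$, with ${\mathbb P}^n$. This is a
compactification of $G$. The polytope $P$ and the hyperplane at
infinity define a nef and big divisor $\Ll$, supported outside $G$,
such that $H^0(Y,\Oo(A\Ll))=E(A)$ and
$\Ll\cdot\overline\Gamma=d(\Gamma)$ for every curve $\Gamma\subset G$.
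We can take $-K_Y$ effective and supported outside $G$. Then
$H^0(Y,\Oo(K_Y+A\Ll))\subset E(A)$.

Let $\mathfrak a$ be the ideal sheaf of functions of index at least $1$
at each point of $T\times\{0\}$. At such a point its completion is
generated by the $y_i$ and the monomials of degree $s$ in $t$. Take a
log resolution $\pi:Y'\to Y$ of $\mathfrak a$ that is an isomorphism
outside $T\times\{0\}$, and let $\Ee$ be as above. Choose
$\theta'>\theta(T)$ with $(M-1)\sqrt{\theta'}<M\sqrt{\theta(T)}$.

We claim that $\sqrt{\theta's}\,\pi^*\Ll-\Ee$ is nef for large $s$. On
a curve contracted by $\pi$ its degree is nonnegative, since
$\Oo(-\Ee)$ is generated by local sections of $\mathfrak a$. A curve
above $Y\setminus G$ does not meet $\Ee$. Any other curve is the strict
transform of the closure of a curve $\Gamma\subset G$. On it the degree
is $\sqrt{\theta's}\,d(\Gamma)-e(\Gamma)$, which is nonnegative by
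Lemma \ref{curves}. This proves the claim.

Since $A>(M-1)\sqrt{\theta's}$, the divisor $A\pi^*\Ll-(M-1)\Ee$ is nef
and big. Put ${\mathcal J}={\mathcal J}(\mathfrak a^{M-1})$. By the
Leray spectral sequence and the Kawamata--Viehweg theorem,
\[
H^1\bigl(Y,\Oo(K_Y+A\Ll)\otimes{\mathcal J}\bigr)\subset
H^1\bigl(Y',\Oo(K_{Y'}+A\pi^*\Ll-(M-1)\Ee)\bigr)=0 .
\]
So $E(A)$ maps onto the sections of $\Oo_Y/{\mathcal J}$, a sheaf
supported on $T\times\{0\}$. By Skoda's theorem
${\mathcal J}\subset\mathfrak a^{M-2n}$, and the elements of
$\mathfrak a^{M-2n}$ have index at least $M-2n$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{hyp}}

\subsection{The upper bound}

Let $\V$ be defined by polynomials of degree at most $d$. We apply
Theorem \ref{general}, which is proved in the next section, with
$P=d\Sigma_n$. Then $\Vol(P)=d^n$, $L=320\,n\log(60nd)$ and
$\deg_P(C)=d^{\dim C}\deg(C)$. So (\ref{kraft}) reads
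\[
\sum_C\frac{\deg(C)}{(Ld)^{\codim C}}\le1 .
\]
Each term is at least $(Ld)^{-n}$, whence $\Nc(\V)\le(Ld)^n$. This
gives (\ref{hypbound}) and the upper bound in Corollary \ref{asymp}.

\subsection{The lower bound}

We use the familiar example in which the unknowns can be permuted.
Mann's theorem \cite{Mann} states that if $k$ roots of unity have sum
zero and no proper nonempty subsum vanishes, then the order of the
ratio of any two of them divides the product of the primes up to $k$.

Let $\zeta_1,\ldots,\zeta_n$ be distinct $p$th roots of unity, where
$p>2n$ is prime, and let
\[
f=X_1^d+\cdots+X_n^d-\zeta_1-\cdots-\zeta_n .
\]
Given a torsion point $\omega$ on $\Hy(f)$, split the $2n$ terms
$\omega_i^d$, $-\zeta_i$ into minimal vanishing subsums. By Mann's
theorem, the $n$ terms $-\zeta_i$ lie in different subsums. Each of
these subsums contains at least one of the $n$ terms $\omega_j^d$, and
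hence exactly one. So $(\omega_1^d,\ldots,\omega_n^d)$ is a permutation
of $(\zeta_1,\ldots,\zeta_n)$. It follows that $\Hy(f)$ has exactly
$n!\,d^n$ torsion points, and these are necessarily isolated. As
$n!\ge(n/e)^n$, Corollary \ref{asymp} follows as well.

\section{Proof of Theorem \ref{general}}

We deduce the theorem from Theorem \ref{conc}. Put
\[
\delta=\Vol(P)^{1/n}\ge1,\qquad v=60n\delta,\qquad
\Theta=\lfloor80\,n\log v\rfloor .
\]
To a torsion coset $C$ of dimension $k\ge0$ attach the positive integer
\[
w(C)=\binom{2k}{k}\Theta^k\deg_P(C).
\]
Since $\binom{2n}{n}\le4^{n-k}\binom{2k}{k}$ and $4\Theta\le L$, it is
enough to show that
\begin{equation}\label{weights}
\sum_Cw(C)\le w(\Gm^n),
\end{equation}
where $C$ runs over the maximal torsion cosets on $\V$. By Laurent's
theorem \cite{Laurent} this sum is finite.

On each maximal coset $C=\omega H$ choose a set $T_C$ of $w(C)$ torsion
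points such that
\begin{itemize}
\item[(i)] no point of $T_C$ lies on another maximal torsion coset of
$\V$;
\item[(ii)] no two points of $T_C$ lie on the same translate of a
subtorus $H'\subsetneq H$ with $\deg_P(H')<w(C)$.
\end{itemize}
The points can be chosen one at a time. Indeed, by Lemma \ref{finite},
each new point has to avoid only finitely many proper closed subsets of
the irreducible variety $C$, and the torsion points are Zariski dense
in $C$.

Suppose that (\ref{weights}) is false. The sets $T_C$ are disjoint, so
their union has a subset $T$ with
\[
|T|=w(\Gm^n)+1\le(4\Theta\delta)^n .
\]
Then $\theta(T)\ge\theta_T(\Gm^n)>\Theta$. On the other hand,
$n^3\delta\le(v/60)^3$ and $\log v\le v/14$, so
\begin{align*}
40\,n\log(75n)+20\log|T|&\le20\,n\log(22500\,n^2\Theta\delta)
\le20\,n\log\bigl(\tfrac{25}{3}v^3\log v\bigr)\\
&\le80\,n\log v-20\,n\log\tfrac{42}{25}\le\Theta .
\end{align*}
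Thus (\ref{dense}) holds. Let $C'$ be a torsion coset with
$\theta_T(C')=\theta(T)$. By Theorem \ref{conc}, the polynomials
defining $\V$ vanish on $C'$. So $C'$ is contained in a maximal torsion
coset $C$, and $T\cap C'\subset T_C$ by (i). Since
$\theta_T(C')>\Theta$, we have
\[
1\le\deg_P(C')\le w(C')<|T\cap C'|\le w(C).
\]
Hence $C'\ne C$, $\deg_P(C')<w(C)$, and $C'$ contains at least two
points of $T_C$. This contradicts (ii), and proves (\ref{weights}).

\section{Proof of Theorem \ref{conc}}

\subsection{The determinant}

Write $C=\omega H$, translate by $\omega^{-1}$, and identify $H$ with
$\Gm^k$. Replace $n$, $P$, $T$ by $k$, $P_H$, $\omega^{-1}(T\cap C)$.
This leaves $\theta(T)$ unchanged and does not increase the right side
of (\ref{dense}). So we may assume that $C=\Gm^n$. With
$\theta=\theta(T)$ and $\delta=\Vol(P)^{1/n}$, this means that
\begin{equation}\label{balanced}
|T|=\binom{2n}{n}(\theta\delta)^n .
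\end{equation}
After multiplying by a monomial we may also assume that $0\in P$.

Suppose, for a contradiction, that a nonzero Laurent polynomial $f$
with exponents in $P$ vanishes on $T$. Let $N$ be a common multiple of
the orders of the points of $T$. Let $K$ be the $N$th cyclotomic field
and $\Oo$ its ring of integers. Vanishing on $T$ is a system of linear
conditions over $K$, so we may take $f$ with coefficients in $K$.

From now on $n$, $P$, $T$ and $f$ are fixed and $s\to\infty$. All
asymptotic notation refers to this limit. Put
\[
M=160n^2,\qquad m=160n,\qquad A=\lceil M\sqrt{\theta s}\,\rceil,\qquad
j=\lfloor A/(4n)\rfloor ,
\]
and
\[
R=\dim E(A),\quad R'=\dim E(A-j),\quad q=q(M-2n),\quad q'=q(M-2n-m).
\]
By (\ref{dimE}) and (\ref{balanced}), $R\sim|T|s^nM^{2n}/(2n)!$. We
have $(1-2n/M)^{2n}\ge39/40$, $(1-m/M)^{2n}\le e^{-2}$ and
$(1-1/(4n))^{2n}\ge9/16$. So (\ref{dimE}) and (\ref{dimQ}) give
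\begin{equation}\label{ratios}
\frac qR\ge\frac{39}{40}-o(1),\qquad \frac{q'}R\le e^{-2}+o(1),\qquad
\frac{R'}R\ge\frac9{16}-o(1).
\end{equation}

Let $\Phi$ be the $q\times R$ matrix of the map $E(A)\to Q(M-2n)$ in
the bases $X^\alpha Z^\gamma/\gamma!$ and
$y^\nu t^\beta/(\nu!\,\beta!)$. Its rows are indexed by the triples
$(\omega,\nu,\beta)$ with $\omega\in T$ and $|\nu|+|\beta|/s<M-2n$. Its
entries are
\[
\partial^\nu D^\beta\left(\frac{X^\alpha Z^\gamma}{\gamma!}\right)(\omega,0)
=\omega^\alpha\alpha^\nu\prod_{i=1}^n\binom{\beta_i}{\gamma_i}
\alpha_i^{\beta_i-\gamma_i}\in\Oo,
\]
where the product is zero unless $\beta_i\ge\gamma_i$ for all $i$. By
Lemma \ref{interp}, for large $s$ the matrix $\Phi$ has a nonzero
$q\times q$ minor $\Delta\in\Oo$. In particular $q\le R$.

Let $S$ be the sum of $|\beta|$ over all rows. Using the unit cubes as
in (\ref{dimQ}), we see that $S$ is at most $|T|$ times the integral of
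$|\beta|$ over the simplex of nonnegative real vectors of weight at
most $M$. The mean of $|\beta|$ on that simplex is $nMs/(2n+1)$. Hence
\begin{equation}\label{Sbound}
S\le\bigl(\tfrac12+o(1)\bigr)RMs .
\end{equation}

\subsection{The archimedean estimate}

\begin{lemma}\label{arch}
For every embedding $\sigma:K\to\C$,
\[
\log|\sigma(\Delta)|\le S\log(A\delta)+o(Rs).
\]
\end{lemma}

\begin{proof}
Choose $u_1,\ldots,u_n\in P$ for which $U=|\det(u_1,\ldots,u_n)|$ is
maximal. Since $0\in P$, we have $0<U\le\delta^n$. By Cramer's rule,
every $\alpha\in AP$ can be written as $\sum c_iu_i$ with $|c_i|\le A$.
In the coordinates $w_i=\langle u_i,t\rangle$ we have
$\langle\alpha,t\rangle=\langle c,w\rangle$.

Let $\Delta'$ be the determinant obtained from $\sigma(\Delta)$ by
using the derivatives $(\partial/\partial w)^\beta$ in place of
$D^\beta$. Group the rows into blocks with given $\omega$, $\nu$ and
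$|\beta|=h$. Such a block contains all $\beta$ with $|\beta|=h$, say
$n_h$ of them. The change of derivatives acts on it by the $h$th
symmetric power of the matrix $(u_1,\ldots,u_n)$, whose determinant has
absolute value $U^{hn_h/n}$. Therefore
\[
|\sigma(\Delta)|=U^{S/n}|\Delta'|\le\delta^S|\Delta'| .
\]

An entry of $\Delta'$ is the value at $w=0$ of
\[
\sigma(\omega^\alpha)\,\alpha^\nu\,(\partial/\partial w)^\beta
\bigl(e^{\langle c,w\rangle}t^\gamma/\gamma!\bigr).
\]
Here $|\alpha^\nu|\le A^{O(1)}$. The monomial $t^\gamma$ is a
polynomial in $w$ of degree at most $A$, and the absolute values of its
coefficients have sum at most $e^{O(A)}$. For $|\gamma'|\le A$, the
derivative $(\partial/\partial w)^\beta(e^{\langle c,w\rangle}w^{\gamma'})$
at $0$ has absolute value at most $(Ms)^AA^{|\beta|}$. So the entry is
at most $A^{|\beta|}e^{O(A\log A)}$ in absolute value. Since
$\log q!=O(R\log A)$, we get
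\[
\log|\Delta'|\le S\log A+O(RA\log A).
\]
Finally, $A\log A=o(s)$.
\end{proof}

\subsection{Small primes}

For a prime $p$, let $v_p(\Delta)$ be the largest integer $a$ such that
$p^a$ divides $\Delta$ in $\Oo$.

\begin{lemma}\label{small}
For every prime $p$ we have $v_p(\Delta)\ge S/p-R(A+n)$.
\end{lemma}

\begin{proof}
Replace each operator $D^\beta$ by
$\prod_iD_i(D_i-1)\cdots(D_i-\beta_i+1)$. The set of row indices is
closed under decreasing the coordinates of $\beta$. So this is a
unitriangular operation on the rows, and it does not change $\Delta$.
The new entry in row $(\omega,\nu,\beta)$ and column $(\alpha,\gamma)$
is $\omega^\alpha\alpha^\nu$ times the coefficient of $z^\gamma$ in
\[
\prod_{i=1}^n\ \prod_{h=0}^{\beta_i-1}(\alpha_i-h+z_i).
\]
At least $\sum_i\lfloor\beta_i/p\rfloor\ge|\beta|/p-n$ of the integers
$\alpha_i-h$ are divisible by $p$. The coefficient of $z^\gamma$ is a
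sum of products of all but $|\gamma|\le A$ of these integers. Hence the
whole row is divisible by a power of $p$ with exponent at least
$|\beta|/p-n-A$. Summing over the rows gives the result.
\end{proof}

\subsection{Large primes}

The polynomial $f$ is used only in the following lemma.

\begin{lemma}\label{large}
If $s$ is sufficiently large, then $v_p(\Delta)\ge\frac25Rj$ for every
prime $p$ with $N<p\le A/(4M)$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a prime of $\Oo$ above $p$, and let
$\Oo_{\mathfrak p}$ be the localization at $\mathfrak p$. Let $\sigma$
be the automorphism of $K$ that raises the $N$th roots of unity to the
power $p$. Then $f^\sigma(X_1^p,\ldots,X_n^p)$ vanishes on $T$.
Multiplying its $m$th power by a suitable element of $K^*$, we obtain a
Laurent polynomial
\[
g(X)=\sum_{\lambda\in mP\cap\Z^n}g_\lambda X^{p\lambda},\qquad
g_\lambda\in\Oo_{\mathfrak p},
\]
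which is nonzero modulo $\mathfrak p$ and vanishes to order at least
$m$ at every point of $T$.

Let $\Lambda$ be the $\Oo_{\mathfrak p}$-module spanned by the basis
$X^\alpha Z^\gamma/\gamma!$ of $E(A)$. For $\alpha\in(A-j)P\cap\Z^n$
and $|\gamma|\le A-j$ put
\[
F_{\alpha,\gamma}=X^\alpha\frac{Z^\gamma}{\gamma!}
\sum_\lambda g_\lambda X^{p\lambda}
\sum_{h=0}^{j-1}(-p)^h\frac{\langle\lambda,Z\rangle^h}{h!}.
\]
The integer $mp$ is at most $A/(4n)$, and hence at most $j$. The
integral combinations of the divided powers $Z^\gamma/\gamma!$ form a
ring, which contains $\langle\lambda,Z\rangle^h/h!$. It follows that
$F_{\alpha,\gamma}\in\Lambda$ and
\[
F_{\alpha,\gamma}\equiv g(X)X^\alpha Z^\gamma/\gamma!\pmod{p\Lambda}.
\]
Laurent polynomials over a field form an integral domain, so the $R'$
elements $F_{\alpha,\gamma}$ are linearly independent in
$\Lambda/\mathfrak p\Lambda$. Extend them to a basis of $\Lambda$, and
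let $\Psi$ be the matrix that replaces $\Phi$ when this basis is used.
The $q\times q$ minors of $\Psi$ and of $\Phi$ generate the same ideal
of $\Oo_{\mathfrak p}$.

We now expand $F_{\alpha,\gamma}$ at $(\omega,0)$. We work in the ring
of series $\sum a_{\nu\beta}\,y^\nu t^\beta/(\nu!\,\beta!)$ with
$a_{\nu\beta}\in\Oo_{\mathfrak p}$. In this ring the sum over $h$ is
congruent to $e^{-p\langle\lambda,t\rangle}$ modulo $p^j$. Also
$X^{p\lambda}=\omega^{p\lambda}e^{p\langle\lambda,y+t\rangle}$.
Therefore
\begin{equation}\label{congruence}
F_{\alpha,\gamma}\equiv
\omega^\alpha e^{\langle\alpha,y+t\rangle}\,\frac{t^\gamma}{\gamma!}\;
g(\omega_1e^{y_1},\ldots,\omega_ne^{y_n})\pmod{p^j}.
\end{equation}
The last factor does not depend on $\alpha$ or $\gamma$, and it has
index at least $m$. Consider the endomorphism of $Q(M-2n)$ that
multiplies the summand indexed by $\omega$ by this factor. It factors
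through $Q(M-2n-m)$, so its rank is at most $q'$. Hence the right sides
of (\ref{congruence}), taken for all $\omega\in T$ together, span a
subspace of $Q(M-2n)$ of dimension at most $q'$.

We can thus write $\Psi=\Psi_0+p^j\Psi_1$, where both matrices have
entries in $\Oo_{\mathfrak p}$ and
\[
\rank\Psi_0\le q'+(R-R').
\]
Expand a $q\times q$ minor of $\Psi$ by linearity in the columns. Every
nonzero term takes at least $q-q'-R+R'$ of its columns from
$p^j\Psi_1$. By (\ref{ratios}),
\[
q-q'-R+R'\ge\left(\frac{39}{40}-e^{-2}-\frac7{16}-o(1)\right)R
\ge\frac25R
\]
for large $s$, and this estimate does not involve $p$. So
$p^{\,j(q-q'-R+R')}$ divides $\Delta$ in $\Oo_{\mathfrak p}$ for every
$\mathfrak p$ above $p$. It therefore divides $\Delta$ in $\Oo$.
\end{proof}

\subsection{End of the proof}

Put
\[
p_0=\frac{A}{M\theta},\qquad p_1=\frac{A}{4M}.
\]
By (\ref{dense}) we have $\theta>4$, so $N<p_0<p_1$ for large $s$. The
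number $\Delta/\prod_pp^{v_p(\Delta)}$ is a nonzero algebraic integer,
so one of its conjugates has absolute value at least $1$. By Lemma
\ref{arch},
\begin{equation}\label{product}
\sum_{p\le p_1}v_p(\Delta)\log p\le S\log(A\delta)+o(Rs).
\end{equation}

We use the prime number theorem and Mertens' inequality
$\sum_{p\le x}(\log p)/p\ge\log x-2$. Note that $Ap_0\sim Ms$. Lemma
\ref{small} gives
\[
\sum_{p\le p_0}v_p(\Delta)\log p\ge S(\log p_0-2)-(1+o(1))RMs .
\]
Since $p_1-p_0=p_0(\theta-4)/4$ and $j\sim A/(4n)$, Lemma \ref{large}
gives
\[
\sum_{p_0<p\le p_1}v_p(\Delta)\log p\ge
\left(\frac{\theta-4}{40n}-o(1)\right)RMs .
\]
Substituting both estimates into (\ref{product}), we obtain
\[
\left(\frac{\theta-4}{40n}-1-o(1)\right)RMs\le
S\bigl(\log(M\theta\delta)+2\bigr).
\]
Now apply (\ref{Sbound}), divide by $RMs$, and let $s\to\infty$. The
result is
\[
\theta\le4+20\,n\bigl(\log(M\theta\delta)+4\bigr)
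\le20\,n\log\bigl(160\,e^{21/5}n^2\theta\delta\bigr).
\]
By (\ref{balanced}) we have $2\theta\delta\le|T|^{1/n}$, and
$80\,e^{21/5}<75^2$. Hence
\[
\theta\le40\,n\log(75n)+20\log|T| .
\]
This contradicts (\ref{dense}). Theorem \ref{conc} is proved, and with
it Theorems \ref{hyp} and \ref{general}.

\end{document}
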